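\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ec}{Ec}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\se}{se}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\overline{D}}
\newcommand{\Ub}{\overline{U}}
\allowdisplaybreaks

\title{Asymptotics for the Lam\'e and Mathieu Functions\\ and their Eigenvalues by Sturm Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogilvie and Olde Daalhuis established large-parameter asymptotics for the Lam\'e and Mathieu functions of fixed index. These consist of uniform approximations by parabolic cylinder functions, complete expansions near the centre of the interval, and complete expansions of the eigenvalues. We deduce all of them from one short argument. We write down a function that is exactly the $m$th eigenfunction of a potential differing from Lam\'e's by $\OO(\kappa^{-n})$. Sturm comparison then gives the eigenvalue, and a Wronskian identity gives the eigenfunction, both with explicit error bounds. No turning point error theory and no prior information on the eigenvalues are needed. The argument yields expansions to all orders on the whole closed interval, and it covers Mathieu's equation without a passage to the limit.
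\end{abstract}

\noindent\emph{Key words:} Lam\'e functions; Mathieu functions; uniform asymptotic expansions; Sturm comparison

\noindent\emph{Mathematics Subject Classification:} 33E10; 34E05; 34B24

\section{Introduction}

We write Lam\'e's equation as
\begin{equation}\label{lame}
\frac{d^2w}{dz^2}=\left(\kappa^2\sn^2(z,k)-h\right)w,\qquad \kappa=k\sqrt{\nu(\nu+1)},
\end{equation}
and study it on $[-K,K]$, where $K=K(k)$ is the quarter period of $\sn$. For each $m=0,1,\dots$ it has the periodic solution $\Ec_\nu^m$ at $h=a_\nu^m$ and the periodic solution $\Es_\nu^{m+1}$ at $h=b_\nu^{m+1}$. Mathieu's equation
\begin{equation}\label{mathieu}
\frac{d^2w}{d\vartheta^2}+(a-2q\cos2\vartheta)w=0
\end{equation}
likewise has the periodic solutions $\ce_m$ and $\se_{m+1}$, at $a=a_m$ and $a=b_{m+1}$. Both equations come from separation of variables, and \cite[Chapters 28, 29]{DLMF} describes their applications. Our problem is the behaviour of these functions and eigenvalues when $m$ is fixed and $\kappa$ or $q$ is large.

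Formal expansions go back to Ince \cite{Ince} and M\"uller \cite{Muller} in the Lam\'e case, and to Sips \cite{Sips}, among others, in the Mathieu case. Rigorous work on Mathieu's equation includes \cite{Dunster94,MS}. The results that we reprove are due to Ogilvie and Olde Daalhuis \cite{OOD}, whose proof has three stages. They apply Olver's theory of two turning points \cite{Olver}, first to locate the eigenvalues and again to approximate the functions. They obtain the full eigenvalue expansion from a Hilbert space estimate of Meixner and Sch\"afke. Finally they justify the local expansions of the functions by a further Volterra equation.

Two general methods also bear on the problem. Dunster \cite{Dunster25} has extended Olver's approximations to complete expansions, using Liouville--Green solutions in the complex plane and connection formulas. The semiclassical method of Simon \cite{Simon} and of Helffer and Sj\"ostrand \cite{HS} first locates the low eigenvalues by localisation. It then combines the resulting spectral gap with approximate eigenfunctions, and uses Agmon estimates to control the exponentially small tails.

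The proof below needs none of these steps, and its two main ingredients are old. The first is the Langer--Cherry substitution \cite{Cherry,Langer}, in which the asymptotic series is placed in the argument of the parabolic cylinder function. \'Alvarez \cite{Alvarez} and Dunne and \"Unsal \cite{DU} use it formally for eigenvalue problems, and for $k=0$ our recursion \eqref{rec} is that of \cite{DU}. The second is Barta's idea \cite{Barta} of bounding an eigenvalue by the extreme values of $Hy/y$, where $H$ is the operator and $y$ is a trial function. For trial functions with zeros see \cite{Barnsley,MacDonald}, and especially Gibara and Hall \cite{GH}, who take eigenfunctions of a comparison operator. What we add is the observation that the two ideas fit together. After an exponentially small correction at the endpoints, the Langer--Cherry function makes $Hy/y$ constant to any prescribed order, even at its zeros, and this controls the eigenfunction as well as the eigenvalue.

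\section{Overview}

Section~\ref{props} lists the textbook facts that we use. All the error analysis is in Part~I. In Section~\ref{trial} we construct a trial function $W$ with $m$ zeros and the correct boundary conditions. The eigenvalue expansion follows at once in Section~\ref{eig}. In Section~\ref{err} we compare $W$ with the Lam\'e function and obtain an expansion to all orders on $[0,K]$.

The rest of the paper rewrites this one expansion in the two forms given in \cite{OOD}. Section~\ref{olver} passes to Olver's variable, and Part~II passes to the variable $t=\sqrt{2\kappa}\sn z$. The results are collected in Theorem~\ref{main}, and Section~\ref{mat} states them for Mathieu's equation.

Throughout, $k\in[0,1)$ and the integers $m\ge0$ and $n\ge1$ are fixed, and $\kappa$ is sufficiently large. We put
\[
p=2m+1,\qquad \eps=1/\kappa,\qquad V(z)=\kappa^2\sn^2z .
\]
Order estimates are uniform in $z$, with constants depending on $k$, $m$ and $n$. We write $f\asymp g$ when $f=\OO(g)$ and $g=\OO(f)$.

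\section{Properties of the special functions}\label{props}

\subsection*{Lam\'e functions}

We use the following facts from Sturm--Liouville theory \cite[Chapter VI]{CH}.
\begin{itemize}
\item[(S)] Consider $-y''+\mathcal Vy=\lambda y$ on $[-K,K]$, with $\mathcal V$ real and continuous, and with either $y'(\pm K)=0$ or $y(\pm K)=0$. The eigenvalues $\lambda_0<\lambda_1<\cdots$ are simple. The eigenfunction belonging to $\lambda_m$ has exactly $m$ zeros in $(-K,K)$. If a continuous real function $r$ is added to $\mathcal V$, then $\lambda_m$ changes by at most $\max|r|$.
\end{itemize}
For $\mathcal V=V$ the eigenpair with $m$ zeros is $(\Ec_\nu^m,a_\nu^m)$ under the first boundary condition, and $(\Es_\nu^{m+1},b_\nu^{m+1})$ under the second \cite[\S29.3]{DLMF}. We let $(w,h)$ denote either pair. Then $h>0$ and $w(-z)=(-1)^mw(z)$. The function $w$ is fixed by requiring that it be positive immediately to the left of $K$ and that
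\begin{equation}\label{norm}
\int_{-K}^K\dn z\;w(z)^2\,dz=\frac\pi2 .
\end{equation}

\subsection*{Mathieu functions}

We regard $\kappa$, rather than $\nu$, as the parameter, so that $k=0$ is allowed. In that case $\sn z=\sin z$, $\dn z=1$ and $K=\pi/2$, and \eqref{lame} becomes \eqref{mathieu} under
\begin{equation}\label{dict}
\vartheta=\tfrac12\pi-z,\qquad \kappa=2\sqrt q,\qquad h=a+2q .
\end{equation}
The two functions $w$ just defined are then $\ce_m$ and $\se_{m+1}$, with their usual signs and normalisation \cite[\S28.2]{DLMF}.

\subsection*{Parabolic cylinder functions}

As in \cite{OOD}, let $D_m(\xi)=U(-m-\frac12,\xi)$ and $\Db_m(\xi)=\Ub(-m-\frac12,\xi)$; see \cite[\S\S12.2, 12.7, 12.9]{DLMF}. These solve Weber's equation
\begin{equation}\label{weber}
y''=\left(\tfrac14\xi^2-\tfrac12p\right)y .
\end{equation}
The function $D_m$ is $e^{-\xi^2/4}$ times a Hermite polynomial. It has parity $(-1)^m$ and exactly $m$ zeros, all lying in $|\xi|<\sqrt{2p}$. The integrals of $D_m^2$ and $\xi^2D_m^2$ over $\mathbb R$ are $m!\sqrt{2\pi}$ and $p\,m!\sqrt{2\pi}$. As $\xi\to+\infty$,
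\begin{equation}\label{pcf}
D_m\sim\xi^me^{-\xi^2/4},\qquad
\Db_m\sim\sqrt{\tfrac2\pi}\,m!\,\xi^{-m-1}e^{\xi^2/4},\qquad
-\frac{D_m'}{D_m}\sim\frac{\Db_m'}{\Db_m}\sim\frac\xi2 .
\end{equation}

\part{Uniform asymptotic approximations}

\section{A trial function for Lam\'e's equation}\label{trial}

\subsection*{The Liouville transformation}

If $y$ solves \eqref{weber} and $g'(z)>0$, then differentiation shows that $g'^{-1/2}y(\sqrt{2\kappa}\,g)$ solves the equation $u''=\kappa^2Q[g]\,u$, where
\begin{equation}\label{Q}
Q[g]=g'^2\left(g^2-p\eps\right)-\tfrac12\eps^2\{g,z\},\qquad
\{g,z\}=\frac{g'''}{g'}-\frac32\left(\frac{g''}{g'}\right)^2 .
\end{equation}
We choose $g=\phi_0+\eps\phi_1+\cdots$ so that $Q[g]-\sn^2z$ is constant to high order. Let $\phi_0$ be the odd increasing function with
\[
\tfrac12\phi_0(z)^2=\int_0^z\sn\tau\,d\tau,\qquad\text{so that}\quad
\phi_0\phi_0'=\sn z,\qquad \phi_0=z-\frac{1+k^2}{24}z^3+\cdots .
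\]
It is analytic on the closed interval $[-K,K]$, and $\phi_0'>0$ there. The term of $Q[g]$ of order zero in $\eps$ is $\sn^2z$.

Suppose that odd analytic functions $\phi_0,\dots,\phi_{j-1}$ have been chosen. Let $f_j(z)$ be the coefficient of $\eps^j$ in $Q[\phi_0+\dots+\eps^{j-1}\phi_{j-1}]$; it is even and analytic. Adding $\eps^j\phi_j$ to the argument of $Q$ leaves the earlier coefficients unchanged and adds $2\sn z\,(\phi_0\phi_j)'$ to this one. It therefore becomes the constant $-2\mu_{j-1}$ if we set
\begin{equation}\label{rec}
\mu_{j-1}=-\tfrac12f_j(0),\qquad
\phi_j(z)=\frac1{2\phi_0(z)}\int_0^z\frac{f_j(0)-f_j(\tau)}{\sn\tau}\,d\tau .
\end{equation}
The integrand is odd and analytic, so $\phi_j$ is again odd and analytic on $[-K,K]$. The first step has $f_1=-p\phi_0'^2$ and gives
\[
\mu_0=\frac p2,\qquad
\phi_1=\frac p{2\phi_0}\ln\frac{\phi_0\,(\cn z+\dn z)}{2\sn z}=-\frac{(1+k^2)p}{16}z+\cdots .
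\]
We now truncate, putting
\begin{equation}\label{trunc}
\phi=\sum_{j=0}^{n+1}\eps^j\phi_j,\qquad \lambda=2\kappa\sum_{j=0}^n\mu_j\eps^j .
\end{equation}
Then $\phi'>0$ on $[-K,K]$, and by construction
\begin{equation}\label{resid}
\kappa^2Q[\phi]=V-\lambda+\OO(\kappa^{-n}).
\end{equation}

\subsection*{The boundary condition at $z=K$}

The functions
\[
U=\phi'^{-1/2}D_m\big(\sqrt{2\kappa}\,\phi\big),\qquad
\Ub=\phi'^{-1/2}\Db_m\big(\sqrt{2\kappa}\,\phi\big)
\]
both solve $u''=\kappa^2Q[\phi]u$. The first has parity $(-1)^m$ and exactly $m$ zeros, all at distance $\OO(\kappa^{-1/2})$ from the origin. On $[K/3,K]$ both are positive, and \eqref{pcf} gives $-U'/U\sim\Ub'/\Ub\sim\kappa\sn z$. In particular $\Ub/U$ is increasing there.

As in \cite{OOD}, we meet the boundary condition by adding a small multiple of the second solution. Let $\eta=-U'(K)/\Ub'(K)>0$ in the case of $\Ec$, and $\eta=-U(K)/\Ub(K)$ in the case of $\Es$. In both cases
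\begin{equation}\label{eta}
|\eta|\sim U(K)/\Ub(K)=\OO\big(\kappa^{m+1/2}e^{-\kappa\phi_0(K)^2}\big).
\end{equation}
Put
\[
Y=D_m+\eta\Db_m,\qquad E(z)=\big(1+\sqrt\kappa\,z\big)^me^{-\kappa\phi_0(z)^2/2}.
\]
Errors will be measured against $E$. Let $0\le z\le K$, and let $\xi=\sqrt{2\kappa}\,u$, where $u\ge0$ and $u=\phi_0(z)+\OO(\eps)$. Then $E\asymp(1+\xi)^me^{-\xi^2/4}$. Hence \eqref{weber}, \eqref{pcf} and \eqref{eta} give, for $j=0,1,2$,
\begin{equation}\label{size}
D_m^{(j)}(\xi)=\OO(\kappa^{j/2}E),\qquad
\eta\Db_m^{(j)}(\xi)=\OO(\kappa^{j/2}E)\left(\frac{\sqrt\kappa}{1+\sqrt\kappa\,z}\right)^{p}e^{-\kappa(\phi_0(K)^2-\phi_0(z)^2)} .
\end{equation}
The product of the last two factors is bounded on $[0,K]$ and is exponentially small on $[0,2K/3]$.

Fix a smooth function $\chi$, with $0\le\chi\le1$, that equals $0$ on $[0,K/3]$ and $1$ on $[2K/3,K]$. Our trial function is
\[
W=U+\eta\chi\Ub\quad\text{on }[0,K],\qquad W(-z)=(-1)^mW(z).
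\]
It is smooth and satisfies the same boundary conditions as $w$. On $[K/3,K)$ we have $W/U=1+\eta\chi\Ub/U>0$. For $\Ec$ this holds because $\eta>0$, and for $\Es$ because $\eta\Ub/U$ decreases to $-1$. Thus $W$ has exactly $m$ zeros in $(-K,K)$.

Finally, for $z\ge0$,
\[
W''-\kappa^2Q[\phi]W=\eta\big(2\chi'\Ub'+\chi''\Ub\big).
\]
The right side vanishes outside $[K/3,2K/3]$. On that interval $W\asymp E$, so by \eqref{size} the right side is an exponentially small multiple of $W$. Together with \eqref{resid} this shows that
\begin{equation}\label{W}
W''=(V-\lambda+r)W,\qquad \delta:=\max|r|=\OO(\kappa^{-n}),
\end{equation}
where $r$ is an explicit continuous function on $[-K,K]$.

\section{An interlude: bounds for the eigenvalues}\label{eig}

By \eqref{W}, $W$ is an eigenfunction for the potential $V+r$, with eigenvalue $\lambda$. It has $m$ zeros, so $\lambda$ is the eigenvalue of index $m$. The eigenvalue of index $m$ for the potential $V$ is $h$. Hence (S) gives
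\begin{equation}\label{eigbound}
|h-\lambda|\le\delta=\OO(\kappa^{-n}).
\end{equation}
As $n$ is arbitrary, this is the complete expansion of both $a_\nu^m$ and $b_\nu^{m+1}$.

\section{Error analysis for the Lam\'e functions}\label{err}

Since $w$ and $W$ have the same parity, there is a constant $c$ such that $v=w/c$ has the same value and derivative at $z=0$ as $W$. With $\rho=h-\lambda+r$ we have
\begin{equation}\label{pair}
v''=(V-h)v,\qquad W''=(V-h+\rho)W,\qquad |\rho|\le2\delta .
\end{equation}
We divide $[0,K]$ at $z_0=\sqrt{(p+1)/\kappa}$. Since $V(z_0)=(p+1)\kappa+\OO(1)$ and $\lambda=p\kappa+\OO(1)$, we have
\begin{equation}\label{z0}
V(z_0)>\lambda+\delta\ge h>0 .
\end{equation}
Also $W$ is bounded on $[0,z_0]$, and $W(z_0)\to D_m(\sqrt{2p+2})>0$ as $\kappa\to\infty$.

\subsection*{The interval $[0,z_0]$}

Here $|V-h|\le\omega^2$, where $\omega=\kappa z_0$. By \eqref{pair},
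\[
(v-W)(z)=\int_0^z(z-\tau)\big[(V-h)(v-W)-\rho W\big](\tau)\,d\tau .
\]
Iteration bounds $|v-W|$ by $2\delta\omega^{-2}(\cosh\omega z-1)\max_{[0,z_0]}|W|$. As $\omega z_0=p+1$ and $\omega^2\ge2\kappa$, it follows that
\begin{equation}\label{inner}
|v-W|\le\theta:=\frac{\delta\cosh(p+1)}\kappa\max_{[0,z_0]}|W|\qquad(0\le z\le z_0).
\end{equation}

\subsection*{The interval $[z_0,K]$}

Here, by \eqref{z0}, each of $y=v$ and $y=W$ satisfies an equation $y''=fy$ with $f>0$. Therefore $(yy')'=y'^2+fy^2>0$. Since $yy'=0$ at $K$, we get $yy'<0$ on $[z_0,K)$. So $v$ and $W$ have no zeros on $[z_0,K)$, and $|vW|$ is decreasing.

The Wronskian $v'W-vW'$ vanishes at $K$ and has derivative $-\rho vW$. Hence
\[
\left|\frac d{dz}\ln\left|\frac vW\right|\right|
=\frac1{|vW|}\left|\int_z^K\rho\,vW\,d\tau\right|\le2\delta(K-z).
\]
We integrate from $z_0$ and use \eqref{inner} at $z_0$. This gives
\begin{equation}\label{outer}
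|v-W|\le\left\{\left(1+\frac\theta{W(z_0)}\right)e^{\delta K^2}-1\right\}W\qquad(z_0\le z\le K).
\end{equation}

The right sides of \eqref{eigbound}, \eqref{inner} and \eqref{outer} involve only known functions. The factor in braces is $\OO(\kappa^{-n})$, so $v>0$ on $[z_0,K)$, and consequently $c>0$. We have $E\asymp1$ on $[0,z_0]$. By \eqref{size}, $W=\OO(E)$, and $\eta(1-\chi)\Ub$ is an exponentially small multiple of $E$. We conclude that
\begin{equation}\label{master}
w(z)=c\left\{\phi'^{-1/2}\,Y\big(\sqrt{2\kappa}\,\phi\big)+\OO(\kappa^{-n})E(z)\right\}\qquad(0\le z\le K).
\end{equation}

\subsection*{The normalisation constant}

Insert \eqref{master} into \eqref{norm}. The terms containing $\eta$ are exponentially small, and $\int_0^KE^2dz=\OO(\kappa^{-1/2})$. With $u=\phi(z)$ we obtain
\[
\frac\pi{2c^2}=\int_{-\phi(K)}^{\phi(K)}G(u,\eps)\,D_m^2\big(\sqrt{2\kappa}\,u\big)\,du+\OO\big(\kappa^{-n-1/2}\big),
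\]
where
\[
G=\frac{\dn z}{\phi'(z)^2}=1+\frac{(1+k^2)p}8\eps+\frac{1-k^2}4u^2+\cdots
\]
is smooth in $(u,\eps)$ and even in $u$. Replace $G$ by its Taylor polynomial, with remainder $\OO(\eps^n+u^{2n})$. Up to an exponentially small error, the monomial $\eps^iu^{2j}$ contributes a constant multiple of $\kappa^{-i-j-1/2}$. Hence
\begin{equation}\label{c}
c=\frac{(\pi\kappa)^{1/4}}{\sqrt{2\,m!}}\Bigg(1+\sum_{j=1}^{n-1}\frac{\gamma_j}{\kappa^j}+\OO(\kappa^{-n})\Bigg)^{-1/2},\qquad \gamma_1=\frac p4 .
\end{equation}
The constant $\gamma_j$ depends only on $\phi_0,\dots,\phi_j$. So it is independent of $n$, and it is the same for $\Ec$ and $\Es$.

\section{Approximations in terms of Olver's variable}\label{olver}

The uniform approximations of \cite{OOD} use a variable $\zeta$ that depends on the exact eigenvalue. With $s^2=h/\kappa^2$, the increasing function $\zeta(z)$ and the number $\sigma>0$ are determined by
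\begin{equation}\label{zeta}
\zeta'^2\left(\zeta^2-\sigma^2\right)=\sn^2z-s^2,\qquad \zeta=\pm\sigma\ \text{ where }\sn z=\pm s .
\end{equation}
To recover those approximations we only have to compare $\zeta$ with $\phi$. We take $n=2$.

Let $\Omega$ be a thin complex rectangle about $[-K,K]$, symmetric in both axes. Choose it so that $\phi_0,\dots,\phi_3$ are holomorphic near $\overline\Omega$, and $\phi_0'$ and $(\sn z)/z$ have no zeros on $\overline\Omega$. Among functions holomorphic in $\Omega$ and real on the real axis, let $X_1$ be the Banach space of odd ones with norm $\sup|g'|$, and $X_0$ that of even ones with norm $\sup|f|$. The polynomial map
\[
F\colon X_1\times\mathbb R\to X_0,\qquad F(g,b)=g'^2(g^2-b),
\]
sends $(\phi_0,0)$ to $\sn^2z$. Its derivative there is $L(g,b)=2\sn z\,(\phi_0g)'-b\phi_0'^2$. Just as in \eqref{rec}, the equation $L(g,b)=f$ has the unique solution
\begin{equation}\label{Linv}
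b=-f(0),\qquad g=\frac1{2\phi_0}\int_0^z\frac{f-f(0)\phi_0'^2}{\sn\tau}\,d\tau .
\end{equation}
So $F$ has a smooth local inverse. Since $s^2=\OO(\eps)$, the pair $F^{-1}(\sn^2z-s^2)$ equals $(\phi_0,0)+\OO(\eps)$. Its first component has positive derivative on $[-K,K]$, which forces the second condition in \eqref{zeta}. This pair is therefore $(\zeta,\sigma^2)$.

By \eqref{Q}, \eqref{rec} and \eqref{eigbound}, we have in $X_0$
\[
F(\phi,p\eps)=F(\zeta,\sigma^2)+\tfrac12\eps^2\{\phi_0,z\}+\OO(\eps^3).
\]
Apply $F^{-1}$ and use \eqref{Linv}, noting that $\{\phi_0,z\}=-\frac14(1+k^2)$ at $z=0$. The result is
\begin{equation}\label{compare}
\sigma^2=p\eps-\frac{1+k^2}8\eps^2+\OO(\eps^3),\qquad
\phi=\zeta+\eps^2\beta(\zeta)+\OO(\eps^3),\qquad \phi'=\zeta'+\OO(\eps^2),
\end{equation}
where
\begin{equation}\label{beta}
\beta(u)=\frac1{2u}\int_0^u\frac{\psi(\tau)}\tau\,d\tau,\qquad
\psi(\phi_0(z))=\frac{\{\phi_0,z\}}{2\phi_0'^2}+\frac{1+k^2}8 .
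\end{equation}
This $\beta$ is the coefficient called $B_0(\zeta)$ in \cite[\S6]{OOD}.

Now define $R$ by $w=c\,\zeta'^{-1/2}\{Y(\sqrt{2\kappa}\,\zeta)+R\}$. In \eqref{master} expand $Y(\sqrt{2\kappa}\,\phi)$ about $\phi=\zeta$. By \eqref{size}, the $j$th derivative of $Y(\sqrt{2\kappa}\,u)$ with respect to $u$ is $\OO(\kappa^jE)$ between $\zeta$ and $\phi$. So \eqref{compare} gives
\begin{equation}\label{R}
R=\frac{\beta(\zeta)}{\kappa^2}\frac d{d\zeta}Y\big(\sqrt{2\kappa}\,\zeta\big)+\OO(\kappa^{-2})E,
\qquad\text{and in particular}\quad R=\OO(\kappa^{-1})E .
\end{equation}

The derivative of $R$ can be estimated too. As a function of $\zeta$, $\zeta'^{1/2}w$ solves $y''=(\kappa^2\zeta^2-p\kappa+\OO(1))y$, by \eqref{zeta} and \eqref{compare}. The function $Y(\sqrt{2\kappa}\,\zeta)$ solves the same equation without the $\OO(1)$ term. Hence $d^2R/d\zeta^2=\OO((1+\kappa\zeta^2)E)$. On a $\zeta$-interval of length $\ell=\kappa^{-1/2}(1+\sqrt\kappa\,\zeta)^{-1}$, both $E$ and $1+\kappa\zeta^2$ vary by bounded factors. The inequality $|R'|\le2\ell^{-1}\sup|R|+\ell\sup|R''|$ on such an interval gives
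\begin{equation}\label{Rprime}
dR/d\zeta=\OO(\kappa^{-1/2})\big(1+\sqrt\kappa\,\zeta\big)E .
\end{equation}

\part{Expansions with polynomial coefficients}

\section{Expansions in the $t$-plane}\label{local}

Let $x=\sn z$ and $t=\sqrt{2\kappa}\,x$, and suppose that $t$ is bounded. The functions $\phi/x$ and $(\phi'(0)/\phi')^{1/2}$ are analytic in $(x^2,\eps)$ near $(0,0)$, where they equal $1$. Since $x^2=\eps t^2/2$, we have convergent series
\[
\sqrt{2\kappa}\,\phi=t+\frac{1+k^2}{16}\left(t^3-pt\right)\eps+\cdots,\qquad
\left(\frac{\phi'(0)}{\phi'}\right)^{1/2}=1+\frac{1+k^2}{32}t^2\eps+\cdots .
\]
Their coefficients are respectively odd and even polynomials in $t$, and those of $\eps^j$ depend only on $\phi_0,\dots,\phi_j$.

Let $y$ be any solution of \eqref{weber}. That equation gives $y^{(i)}=\alpha_iy+\tilde\alpha_iy'$, where $\alpha_i$ and $\tilde\alpha_i$ are polynomials of parities $(-1)^i$ and $(-1)^{i+1}$. Taylor expansion of $y$ about $t$ therefore yields
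\begin{equation}\label{AB}
\left(\frac{\phi'(0)}{\phi'}\right)^{1/2}y\big(\sqrt{2\kappa}\,\phi\big)=\sum_{j\ge0}\big(A_j(t)y(t)+B_j(t)y'(t)\big)\eps^j .
\end{equation}
Here the $A_j$ are even polynomials and the $B_j$ are odd polynomials, all independent of $y$. We have $A_0=1$ and $B_0=0$, and setting $t=0$ shows that $A_j(0)=0$ for $j\ge1$.

Now take $y=D_m$ and use \eqref{master} with $n+1$ in place of $n$. For bounded $t$ we have $E\asymp1$, and the term containing $\eta$ is exponentially small. With $C=c\,\phi'(0)^{-1/2}$ we obtain
\begin{equation}\label{loc}
w=C\Bigg\{\sum_{j=0}^n\frac{A_j(t)D_m(t)+B_j(t)D_m'(t)}{\kappa^j}+\OO\big(\kappa^{-n-1}\big)\Bigg\},
\end{equation}
first for $t\ge0$ and then, by parity, for $t<0$. By \eqref{c}, $C$ has an expansion of the same form as $c$, with first coefficient $\frac14p-\frac1{16}(1+k^2)p$ in place of $\gamma_1$.

Dividing \eqref{loc} by $\cn z=(1-\eps t^2/2)^{1/2}$ gives an expansion of the same kind for $w/\cn z$. Its coefficients $P_j$ and $Q_j$ are defined by
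\begin{equation}\label{PQ}
\sum_jP_j\eps^j=\left(1-\tfrac12\eps t^2\right)^{-1/2}\sum_jA_j\eps^j,\qquad
\sum_jQ_j\eps^j=\left(1-\tfrac12\eps t^2\right)^{-1/2}\sum_jB_j\eps^j .
\end{equation}

\subsection*{Identification of the coefficients}

In \cite[\S8]{OOD} the coefficients are found by substituting the right side of \eqref{AB} into Lam\'e's equation, with $h=2\kappa\sum\mu_j\eps^j$, and equating to zero the coefficients of $\eps^jy$ and $\eps^jy'$. Our coefficients satisfy these relations, because \eqref{resid} holds for every $n$ and \eqref{AB} holds for every $y$. For $j\ge1$ the relations express
\[
2A_j'+B_j''\qquad\text{and}\qquad A_j''+\left(\tfrac12t^2-p\right)B_j'+\tfrac12tB_j+\mu_j
\]
in terms of coefficients of lower index.

They have only one polynomial solution with $A_j(0)=0$. Indeed, the difference $(A,B,\mu)$ of two solutions at step $j$ satisfies
\[
2A'+B''=0,\qquad B'''-\left(t^2-2p\right)B'-tB=2\mu .
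\]
If $B\ne0$, the left side of the second equation has degree $\deg B+1\ge1$, which is impossible. So $B=0$, $\mu=0$ and $A=0$. Our $A_j$, $B_j$, $P_j$, $Q_j$ and $\mu_j$ are thus the ones defined in \cite{OOD}.

\section{Summary of results for the Lam\'e functions and their eigenvalues}\label{summary}

We have proved the following theorem.

\begin{Theorem}\label{main}
Fix $0\le k<1$, integers $m\ge0$ and $n\ge1$, and $t_*>0$. Let $p=2m+1$, and let $(w,h)$ be $(\Ec_\nu^m,a_\nu^m)$ or $(\Es_\nu^{m+1},b_\nu^{m+1})$. As $\kappa\to\infty$ the following hold.

\smallskip\noindent
{\rm(a)} With the constants $\mu_j$ of \eqref{rec},
\[
h=(2m+1)\kappa+2\sum_{j=0}^{n-1}\frac{\mu_{j+1}}{\kappa^j}+\OO(\kappa^{-n}).
\]

\noindent
{\rm(b)} Let $\phi$ be given by \eqref{trunc}, and let $E=(1+\sqrt\kappa\,z)^me^{-\kappa\phi_0^2/2}$. There is a constant $\eta=\OO(\kappa^{m+1/2}e^{-\kappa\phi_0(K)^2})$ such that, with $Y=D_m+\eta\Db_m$ and uniformly for $0\le z\le K$,
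\[
w=c\left\{\phi'^{-1/2}Y\big(\sqrt{2\kappa}\,\phi\big)+\OO(\kappa^{-n})E\right\}.
\]

\noindent
{\rm(c)} Let $\zeta$, $\sigma$, $s$ be as in \eqref{zeta}, and take $\eta$ as in {\rm(b)} with $n=2$. Uniformly for $0\le z\le K$,
\[
w=c\left(\frac{\zeta^2-\sigma^2}{\sn^2z-s^2}\right)^{1/4}\left\{D_m\big(\sqrt{2\kappa}\,\zeta\big)+\eta\Db_m\big(\sqrt{2\kappa}\,\zeta\big)+R\right\},
\]
where $R=\OO(\kappa^{-1})E$. Moreover $R$ satisfies the two-term formula \eqref{R} and the derivative estimate \eqref{Rprime}.

\smallskip\noindent
{\rm(d)} Let $t=\sqrt{2\kappa}\sn z$. Uniformly for $z\in[-K,K]$ with $|t|\le t_*$,
\begin{align*}
\Ec_\nu^m(z,k^2)&=C\Bigg\{D_m(t)\sum_{j=0}^n\frac{A_j(t)}{\kappa^j}+D_m'(t)\sum_{j=0}^n\frac{B_j(t)}{\kappa^j}+\OO\big(\kappa^{-n-1}\big)\Bigg\},\\
\frac{\Es_\nu^{m+1}(z,k^2)}{\cn z}&=C\Bigg\{D_m(t)\sum_{j=0}^n\frac{P_j(t)}{\kappa^j}+D_m'(t)\sum_{j=0}^n\frac{Q_j(t)}{\kappa^j}+\OO\big(\kappa^{-n-1}\big)\Bigg\},
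\end{align*}
with the even polynomials $A_j$, $P_j$ and the odd polynomials $B_j$, $Q_j$ of \eqref{AB} and \eqref{PQ}.

\smallskip\noindent
The normalisation constants have complete expansions, the same for $\Ec$ and $\Es$:
\[
c\sim\frac{(\pi\kappa)^{1/4}}{\sqrt{2\,m!}}\left(1+\frac p{4\kappa}+\cdots\right)^{-1/2},\qquad
C\sim\frac{(\pi\kappa)^{1/4}}{\sqrt{2\,m!}}\left(1+\frac{(3-k^2)p}{16\kappa}+\cdots\right)^{-1/2}.
\]
\end{Theorem}

Any functions of $\kappa$ with these expansions may be used for $c$ and $C$, since the error terms absorb the difference. The first coefficients are
\begin{gather*}
\mu_1=-\frac{(1+k^2)(p^2+1)}{16},\qquad
\mu_2=-\frac p{128}\left((1-k^2)^2(p^2+3)-8k^2\right),\\
A_0=P_0=1,\qquad B_0=Q_0=0,\\
A_1=\frac{k^2+1}{32}t^2,\qquad P_1=\frac{k^2+9}{32}t^2,\qquad
B_1=Q_1=\frac{k^2+1}{16}\left(t^3-pt\right).
\end{gather*}

Parts (a) and (d) are the results summarised in \cite[\S12]{OOD}, and part (c) is the uniform approximation of \cite[\S6]{OOD}. The errors there are measured by ratios of Olver's modulus and weight functions, which satisfy $\mathbf M_m/\mathbf E_m\asymp E$ and $\mathbf N_m/\mathbf E_m\asymp(1+\sqrt\kappa\,\zeta)E$ at the argument $\sqrt{2\kappa}\,\zeta$. Their endpoint is $\zeta_*=\zeta(K)=\phi_0(K)+\OO(\eps)$. So (c) is their formula with $\epsilon_1=R$ and $\epsilon_2=0$. Part (b) and the error term in the two-term formula go beyond \cite{OOD}.

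The explicit bounds in \cite{OOD} are Olver's bounds for auxiliary solutions, and we have not reproduced those particular expressions. Their place is taken by \eqref{eigbound}, \eqref{inner} and \eqref{outer}, which bound the eigenvalue and the eigenfunction directly. Since $W$ is known, the triangle inequality transfers them to the other approximants.

\section{A special case: Mathieu's equation}\label{mat}

Nothing above required $k>0$. By \eqref{dict}, Theorem~\ref{main} with $k=0$ and $\kappa=2\sqrt q$ is therefore a theorem about $\ce_m$ and $\se_{m+1}$. (The large parameter called $h$ in the Mathieu sections of \cite{OOD} is $\sqrt q$.) Part (a) gives the complete expansion that begins
\[
a_m,\ b_{m+1}\sim-2q+2p\sqrt q-\frac{p^2+1}8-\frac{p(p^2+3)}{128\sqrt q}-\cdots .
\]
Part (d) expands $\ce_m$ and $\se_{m+1}/\sin\vartheta$ for bounded $t=2q^{1/4}\cos\vartheta$. Parts (b) and (c) hold for $0\le\vartheta\le\pi/2$, with
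\[
\phi_0=2\sin\frac z2,\qquad
\phi_1=\frac{p\ln\cos(z/2)}{4\sin(z/2)},\qquad
\beta(\zeta)=\frac1{32\zeta}\ln\left(1-\frac{\zeta^2}4\right)-\frac{3\zeta}{64(4-\zeta^2)} .
\]
The last formula comes from \eqref{beta}, and it agrees with the limit $k\to0$ of the Lam\'e coefficient in \cite[\S6]{OOD}. The Mathieu coefficient displayed in \cite[\S7]{OOD} has the opposite sign, apparently through a misprint.

\end{document}
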